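# Testing conditional independence with model-X power, without the model-X assumption

Claude

*Autonomous unpublished manuscript*

## Abstract

Model-X tests of the conditional independence of $X$ and $Y$ given $Z$ take the law of $X$ given $Z$ to be known. We determine what is lost when this law is only known to lie in a class $\mathcal F$. If $\mathcal F$ has a finite entropy integral, the loss is at most a constant factor in sample size, simultaneously for every family of alternatives. Under an identifiability condition the factor tends to one, with finite-sample Type I error control. For ordinal $X$ and scalar $Z$, stochastic monotonicity alone gives the model-X power against every composite family of local alternatives. For binary $X$ and convex $\mathcal F$ with fat-shattering exponent $v$, the worst-case cost of matching $n$ model-X observations has exponent exactly $\max(1,v/2)$. The constant-factor comparison extends to the estimation of any bounded Hilbert-valued functional that does not involve the law of $X$ given $Z$.

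## 1 Introduction

Suppose that we observe independent copies of $(X,Y,Z)$ and wish to test

$$H_0^{\rm CI}:\ X\perp\!\!\!\perp Y\mid Z .$$

Shah and Peters (2020) proved that a test with level $\alpha$ at all absolutely continuous null laws has power at most $\alpha$ at all absolutely continuous alternatives. Sutherland (2026) showed that settling for pointwise asymptotic level does not restore consistency. The analyst must therefore supply some knowledge, usually about the law of $X$ given $Z$. This law may be

- (a) known exactly, which is the model-X assumption (Candès et al., 2018; Berrett et al., 2020);
- (b) parametric or smooth (Shah and Peters, 2020; Kim et al., 2022; Chen et al., 2026); or
- (c) subject to a shape constraint, such as stochastic monotonicity in $Z$ (Hore et al., 2025).

Assumption (a) gives the most power and is the hardest to justify. How much power is given up in passing to (b) or (c)?

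### 1.1 Our approach

We write a law as a triple $(\mu,p,r)$, meaning

$$Z\sim\mu,\qquad X\mid Z\sim p(\cdot\mid Z),\qquad Y\mid X,Z\sim r(\cdot\mid X,Z).$$

A *testing problem* is a pair $\mathcal R_0,\mathcal R_1$ of arbitrary sets of pairs $(\mu,r)$. Given a class $\mathcal F$ of kernels $p$, we test $\mathcal F\times\mathcal R_0$ against $\mathcal F\times\mathcal R_1$. In a *CI problem*, $\mathcal R_0$ consists of all pairs for which $r$ does not depend on $x$. The *oracle* faces the same problem with $\mathcal F=\{p\}$.

Throughout, the laws in a problem have densities with respect to a fixed product of $\sigma$-finite measures. This is the setting of Shah and Peters, and it is no restriction on countable spaces. Our constants do not depend on the measures chosen for $Y$ and $Z$, or on the space in which $Y$ lies. Procedures may be randomized.

We compare the analyst with the oracle through two quantities:

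- $n^*(\mathcal F)$ is the least sample size at which some test has both worst-case error probabilities at most $1/3$. We write $n^*(p)=n^*(\{p\})$.
- $\beta_n(p)$ is the largest worst-case power of an oracle test of level $\alpha$ based on $n$ observations.

The size of $\mathcal F$ is measured in the distance $d(p,p')=\sup_{x,z}|\log p(x\mid z)-\log p'(x\mid z)|$. Let $\rho$ be the diameter of $\mathcal F$, and let $\mathcal N(h)$ be the least number of sets of diameter at most $h$ into which $\mathcal F$ can be partitioned. Put

$$J=\int_0^\rho\Big(1+\sqrt{\log\mathcal N(h)}\Big)\,dh. \tag{1}$$

Our results say that $n^*(\mathcal F)$ and $n^*(p)$ are comparable whenever $J<\infty$, whatever $\mathcal R_0$ and $\mathcal R_1$ may be. The alternatives can be parametric, rough, sparse or high-dimensional, and the optimal oracle test need not be known.

### 1.2 Background: the value of a known conditional law

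Earlier comparisons treat particular alternatives or methods. Niu et al. (2024) compare model-X and doubly robust tests under partially linear local alternatives. Chen et al. (2026) show that, under smoothness, local permutation tests come within a constant of a Neyman–Pearson oracle. Hore et al. (2025) construct the finite-sample valid PairSwap-ICI test under stochastic monotonicity, and determine its power in a regression model up to a factor $\sqrt2$ in the signal-to-noise ratio. They ask whether optimal power is attainable in general, and which other shape constraints can be used. These questions are our starting point.

In causal inference, $p$ is the propensity score. Knowing it does not improve the efficiency bound for the average treatment effect (Hahn, 1998; see also Hirano et al., 2003). Yet it is indispensable if nothing is assumed about $p$ or $r$ (Robins and Ritov, 1997), and Robins et al. (2009) give smoothness thresholds for such functionals. We know of no earlier comparison that holds for arbitrary problems and general classes $\mathcal F$.

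### 1.3 Our contributions

Section 2 proves an inequality between Bayes risks, from which all our upper bounds follow. Section 3 derives the constant-factor and asymptotically exact comparisons, treats the isotonic null, and gives matching hardness results. Section 4 extends the comparison to estimation. The remaining proofs are in the Appendix.

Our tests come from the minimax theorem. We establish the power that valid tests can attain, and make no claim of computational efficiency.

## 2 Methodology: comparing two experiments

We begin with a fixed design. Let $\theta$ be a random parameter taking finitely many values. For $i=1,\dots,N$, let $p_{\theta,i}$ be a density for $X_i$, and let $r_{\theta,i}$ be a kernel for $Y_i$ given $X_i$. Let $p^0_i$ be a reference density, not depending on $\theta$, such that

$$u_{\theta,i}(x):=p_i^0(x)/p_{\theta,i}(x)\in[e^{-\rho},e^{\rho}].$$

Define $J$ by (1), where $\mathcal N$ now refers to the values of $\theta$ under the pseudometric $\max_i\sup_x|\log p_{\theta,i}(x)-\log p_{\theta',i}(x)|$. We compare two experiments. In both, the observations are independent given $\theta$.

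- In the *observed experiment* $\mathcal E$, we see $(X_i,Y_i)\sim p_{\theta,i}\,r_{\theta,i}$ for every $i$.
- In the *reference experiment* $\mathcal E^0_\kappa$, we see $(X_i,Y_i)\sim p^0_i\,r_{\theta,i}$ with probability $\kappa$, and a blank otherwise.

The prior may couple $p_\theta$ and $r_\theta$ in any way. This coupling is the source of confounding.

### 2.1 The comparison inequality

Write $\mathrm{mmse}$ for the Bayes risk under squared error, and $\mathrm{err}$ for the Bayes error probability.

**Theorem 1.**

*(a) Let $F=F(\theta)$ take values in the unit ball of a Hilbert space. If $\kappa\le e^{-3\rho}/4$, then*

$$\mathrm{mmse}(F\mid\mathcal E)\le \mathrm{mmse}(F\mid\mathcal E^0_\kappa)+2304\,\kappa\, e^{5\rho}J^2 .$$

*(b) Let $F=F(\theta)\in\{\pm1\}$ and $\delta\in(0,1)$. If $J\le\delta^2/100$, then*

$$\mathrm{err}(F\mid\mathcal E)\le \mathrm{err}(F\mid\mathcal E^0_{1-\delta})+\delta .$$

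Neither error term depends on $N$. The proof trades reference observations for real ones gradually. Each trade incurs an error governed by what $Y_i$ reveals about $p_\theta$, and the data can reveal only a bounded amount about $p_\theta$ at each scale.

Several ingredients have classical counterparts. Comparing channels through erasures, one coordinate at a time, is used for the less-noisy order (Polyanskiy and Wu, 2017). Integrating information over an erasure rate is the idea behind the area theorem (Ashikhmin et al., 2004) and the pinning lemma (Montanari, 2008). Step 3 uses chaining (Dudley, 1967), and Step 4 follows the pattern of Aizenman and Grimmett (1991).

*Proof.*

**Step 1: an interpolation.** Let $a,b\ge0$ with $a+b\le1$. Independently for each $i$, we see a pair with law $p_{\theta,i}r_{\theta,i}$ with probability $a$, a pair with law $p_i^0r_{\theta,i}$ with probability $b$, and a blank otherwise. Let $D$ denote the data, including the type of each observation. Thus $(a,b)=(1,0)$ gives $\mathcal E$, and $(0,\kappa)$ gives $\mathcal E^0_\kappa$. Put

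$$V(a,b)=\mathbb E\,\Phi\big(\mathbb E[F\mid D]\big),$$

where $\Phi(s)=\|s\|^2$ for part (a), and $\Phi(s)=(s^2+\delta^2)^{1/2}$ for part (b).

The function $V$ is a polynomial. By the product rule, $\partial_aV$ is the sum over $i$ of the increase in $V$ when a blank at $i$ is replaced by an observation of the first type. The same holds for $\partial_bV$ and the second type. These formulas also hold for $I(T;D)$ and $\mathbb E\|\mathbb E[F\mid T,D]\|^2$, where $T$ is any function of $\theta$ and $I$ is mutual information. By Jensen's inequality, $V$ is nondecreasing in $a$.

Write the Bregman divergence of $\Phi$ as $B(s',s)=\omega(s',s)\|s'-s\|^2$. We need constants $\Omega$ and $\Gamma$ such that $\omega\le\Omega$, and such that moving each argument by at most $e^{2\rho}-1$ multiplies $\omega$ by at most $\Gamma$. In (a) we have $\omega=1$, so $\Omega=\Gamma=1$. In (b),

$$\omega(s',s)=\int_0^1(1-y)\,\Phi''\big(s+y(s'-s)\big)\,dy,\qquad \Phi''\le\frac1\delta,\qquad |(\log\Phi'')'|\le\frac3{2\delta}.$$

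So we may take $\Omega=1/(2\delta)$ and $\Gamma=\exp\{3(e^{2\rho}-1)/(2\delta)\}$.

**Step 2: trading one observation.** Fix $i$, and let $R_i$ be the data at the other indices. Let $(X_i,Y_i)$ be of the first type, and put $u_i=u_{\theta,i}(X_i)$. Define

$$\mathcal G^-=\sigma(R_i,X_i),\qquad \mathcal G^+=\sigma(R_i,X_i,Y_i),\qquad \Delta_iU=\mathbb E[U\mid\mathcal G^+]-\mathbb E[U\mid\mathcal G^-],$$

$$s_i^\pm=\mathbb E[F\mid\mathcal G^\pm],\qquad t_i^\pm=\frac{\mathbb E[Fu_i\mid\mathcal G^\pm]}{\mathbb E[u_i\mid\mathcal G^\pm]}.$$

Dropping the nonnegative increase due to $X_i$ alone gives

$$\partial_aV\ge\sum_i\mathbb E\,B(s_i^+,s_i^-). \tag{2}$$

Reweighting by $u_i$ turns observation $i$ into one of the second type. Under the reweighted law the posterior means are $t_i^\pm$, and $X_i$ is independent of $(\theta,R_i)$. Hence

$$\partial_bV=\sum_i\mathbb E\big[u_iB(t_i^+,t_i^-)\big]. \tag{3}$$

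We have $\|t_i^\pm\|\le1$ and $\|t_i^\pm-s_i^\pm\|\le e^{2\rho}-1$, together with the identity

$$(t_i^+-t_i^-)\,\mathbb E[u_i\mid\mathcal G^+]=(s_i^+-s_i^-)+\Delta_i\big(F(u_i-1)\big)-t_i^-\Delta_i(u_i-1).$$

Therefore $\|t_i^+-t_i^-\|\le e^\rho(\|s_i^+-s_i^-\|+e_i)$, where

$$e_i=\big\|\Delta_i\big(F(u_i-1)\big)\big\|+|\Delta_i(u_i-1)|.$$

For any $\eta>0$, we have $(x+y)^2\le(1+\eta)x^2+(1+1/\eta)y^2$. So (2) and (3) give

$$\partial_bV\le\Lambda\,\partial_aV+e^{3\rho}\,\Omega\,(1+1/\eta)\sum_i\mathbb Ee_i^2,\qquad \Lambda:=(1+\eta)\Gamma e^{3\rho}. \tag{4}$$

**Step 3: the total error.** We claim that, for each $b$,

$$\int_0^{1-b}\sum_i\mathbb Ee_i^2\,da\le576\,e^{2\rho}J^2. \tag{5}$$

For an array $U=(U_i)$ of functions of $(\theta,X_i)$, define the seminorm

$$[U]=\Big(\int_0^{1-b}\sum_i\mathbb E\|\Delta_iU_i\|^2\,da\Big)^{1/2}.$$

Suppose first that $U_i=F\ell_i$. Here $\ell_i=\ell_i(T,X_i)$ is bounded in absolute value by $\lambda$, and $T=T(\theta)$ takes at most $m$ values. With $M_i^\pm=\mathbb E[F\mid T,\mathcal G^\pm]$,

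$$\Delta_i(F\ell_i)=\mathbb E\big[(M_i^+-M_i^-)\ell_i\mid\mathcal G^+\big]+\Delta_i(M_i^-\ell_i).$$

The mean squared norms of the first terms sum to at most

$$\lambda^2\sum_i\mathbb E\|M_i^+-M_i^-\|^2\le\lambda^2\,\partial_a\,\mathbb E\|\mathbb E[F\mid T,D]\|^2,$$

and the integral of the right side over $a$ is at most $\lambda^2$.

For the second terms, note that $M_i^-\ell_i$ depends only on $T$ and $\mathcal G^-$. So $\|\Delta_i(M_i^-\ell_i)\|$ is at most $\lambda$ times the $\ell_1$ distance between the laws of $T$ given $\mathcal G^+$ and given $\mathcal G^-$. By Pinsker's inequality, the mean squares sum to at most

$$2\lambda^2\sum_iI(T;Y_i\mid R_i,X_i)\le2\lambda^2\sum_iI(T;X_i,Y_i\mid R_i)=2\lambda^2\,\partial_aI(T;D).$$

The integral of the right side is at most $2\lambda^2\log m$. Thus

$$[F\ell]\le\lambda\big(1+\sqrt{2\log m}\big). \tag{6}$$

Now let $h_k=\rho2^{-k}$ and $u^{(0)}=1$. For $k\ge1$, take an optimal partition at scale $h_k$, and choose a representative of each piece. Let $u^{(k)}$ be the weight array of the representative of the piece containing $\theta$.

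The link $u^{(k)}-u^{(k-1)}$ is bounded by $3e^\rho h_k$. It depends on $\theta$ through a variable with at most $\mathcal N(h_k)^2$ values. Since $u^{(k)}\to u$ uniformly, (6) and the triangle inequality give

$$[F(u-1)]\le3e^\rho\sum_{k\ge1}h_k\Big(1+2\sqrt{\log\mathcal N(h_k)}\Big)\le12\,e^\rho J.$$

The same bound holds with $F$ replaced by $1$. This proves (5).

**Step 4: integration.** Suppose that $\Lambda\kappa\le1/(1+\eta)$. For $a_0\in[0,\eta/(1+\eta)]$, consider the segment

$$a=a_0+\Lambda(\kappa-b),\qquad 0\le b\le\kappa.$$

It lies in $\{a+b\le1\}$, because $\Lambda\ge1$. The derivative of $V$ along it is $\partial_bV-\Lambda\partial_aV$. Moreover,

$$V(0,\kappa)-V(1,0)\le V(a_0,\kappa)-V(a_0+\Lambda\kappa,0).$$

Integrate (4) along the segment, average over $a_0$, and apply (5) at each $b$. We obtain

$$V(0,\kappa)-V(1,0)\le576\,\kappa\,\Omega\,(1+1/\eta)^2e^{5\rho}J^2. \tag{7}$$

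Part (a) is the case $\eta=1$, since $\mathrm{mmse}=\mathbb E\|F\|^2-V$.

For (b), take $\eta=\delta/4$ and $\kappa=1-\delta$. As $\rho\le J\le\delta^2/100$, we have $\log\{(1+\eta)\Lambda\}\le\delta$, so this $\kappa$ is allowed. The right side of (7) is then at most $\delta$. Finally, $\mathrm{err}=\tfrac12\big(1-\mathbb E|\mathbb E[F\mid D]|\big)$ and $|s|\le\Phi(s)\le|s|+\delta$. ∎

### 2.2 Why matching is not enough

One might hope to prove such a result constructively, by selecting a subsample that looks as though $p$ were the reference kernel. This is impossible in general, even when $J\to0$.

Let $Z$ be uniform on $\{\pm1\}^M$, let $X\in\{\pm1\}$, and let $Y$ be constant. Take

$$p^0=\tfrac12,\qquad p_j(x\mid z)=\tfrac12(1+\gamma xz_j)\ \ (j\le M),\qquad \gamma=N^{-1/3},\qquad M=\lceil e^{\sqrt N}\rceil.$$

For this class, $J=O(N^{-1/12})$.

**Proposition 2.** *Take any rule that selects $n=\lceil N/2\rceil$ of the $N$ observations. Consider the total variation distance between the selected sample under $p_j$ and an i.i.d. sample under $p^0$. Its maximum over $j$ tends to one.*

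## 3 Power analysis

### 3.1 A constant factor, for every problem

Let $J_N\le J$ be defined as in (1), but with $z$ in the definition of $\mathcal N$ restricted to $N$ points, and with the supremum taken over those points.

**Theorem 3.** *There is a universal constant $C$ with the following property. For every class $\mathcal F$, every $p\in\mathcal F$ and every testing problem,*

$$N\ge Ce^{5\rho}(1+J_N^2)\,n^*(p)\quad\Longrightarrow\quad n^*(\mathcal F)\le N.$$

*In particular, $n^*(p)\le n^*(\mathcal F)\le Ce^{5\rho}(1+J^2)\,n^*(p)$.*

Every model-X sample complexity is therefore also the sample complexity under $\mathcal F$, up to a constant. No convexity, linear structure or regularity of the design is needed.

For example, let $X$ take finitely many values, with probabilities bounded away from zero, and let $Z\in[0,1]^k$. Standard entropy bounds (van der Vaart and Wellner, 1996, Section 2.7) give $J<\infty$ when the log-odds belong to

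- a bounded Lipschitz parametric family;
- a Hölder ball of smoothness greater than $k/2$;
- an additive or single-index model with uniformly bounded Lipschitz components, for any $k$; or
- the class of uniformly bounded Lipschitz convex functions, for $k\le3$.

### 3.2 The factor tends to one

Write $H^2(p,p';z)=1-\int\sqrt{p(x\mid z)p'(x\mid z)}\,dx$.

**Assumption 1.** There is a measure $\mu_0$ such that $\mu\ge\mu_0$ for all $(\mu,r)\in\mathcal R_1$, and such that, for each $h>0$,

$$\inf\Big\{\int H^2(p,p';z)\,d\mu_0(z):\ p,p'\in\mathcal F,\ d(p,p')\ge h\Big\}>0.$$

By compactness, the displayed condition holds in all the examples above if $\mu_0$ has full support. No condition is placed on designs under the null.

**Theorem 4.** *Let $J<\infty$ and $\alpha,\varepsilon\in(0,1)$. There is $n_0=n_0(\mathcal F,\mu_0,\alpha,\varepsilon)$ such that the following holds for every $n\ge n_0$ and every testing problem satisfying Assumption 1. Some test $\phi$ based on $\lceil(1+\varepsilon)n\rceil$ observations satisfies*

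$$\sup_{\mathcal F\times\mathcal R_0}\mathbb E\phi\le\alpha,\qquad \inf_{(\mu,r)\in\mathcal R_1}\mathbb E_{\mu,p,r}\,\phi\ge\beta_n(p)-\varepsilon\quad\text{for every }p\in\mathcal F. \tag{8}$$

The level holds exactly at the given sample size, and one test serves for all $p$. Since $n_0$ does not depend on the alternatives, they may vary arbitrarily with $n$. So the theorem transfers local power envelopes and sharp minimax detection constants, as well as rates.

### 3.3 The isotonic null

Let $X\in\{1,\dots,K\}$. Let the space of $Z$ be a disjoint union of $w$ chains, each a Borel subset of $\mathbb R$ with its usual order. Relations between the chains are allowed, and scalar $Z$ corresponds to $w=1$.

Let $\mathcal I$ consist of the kernels for which $\mathbb P(X\ge x\mid Z=z)$ is nondecreasing in $z$ for each $x$. Let $\mathcal I_c$ consist of those that also satisfy $p\ge c$, where $c>0$. In a CI problem, $\mathcal I\times\mathcal R_0$ is the null hypothesis of Hore et al. (2025). The class $\mathcal I_c$ allows jumps anywhere and generally has $J=\infty$, so it needs a separate argument.

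We measure the strength of dependence under the alternative by

$$\tau=\sup_{(\mu,r)\in\mathcal R_1}\ \sup_{x,x',z}\ d_{\rm TV}\big(r(\cdot\mid x,z),\,r(\cdot\mid x',z)\big).$$

**Theorem 5.**

*(a) For every testing problem and every $p\in\mathcal I_c$, we have $n^*(\mathcal I_c)\le C(K,w,c)\,n^*(p)$.*

*(b) There are $n_0$ and $\tau_0>0$, depending only on $(K,w,c,\alpha,\varepsilon)$, such that the following holds for every $n\ge n_0$ and every CI problem with $\tau\le\tau_0$. Some test based on $\lceil(1+\varepsilon)n\rceil$ observations has level $\alpha$ over all of $\mathcal I\times\mathcal R_0$, and has worst-case power at least $\beta_n(p)-\varepsilon$ at every $p\in\mathcal I_c$.*

Part (b) covers every sequence of composite alternatives with $\tau\to0$, however slowly, and assumes nothing about the design. For ordinal $X$, this answers the question of optimal power under isotonicity: against such alternatives, knowing that $p$ is monotone is asymptotically as good as knowing $p$. The condition on $\tau$ is used only for a bounded number of observations, such as those next to a jump, at which the data cannot determine $p$.

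### 3.4 Hardness

Let $X\in\{0,1\}$, and identify $p$ with the function $z\mapsto p(1\mid z)$. A finite set is *$\gamma$-shattered* by $\mathcal F$ if there is a function $p^0$ such that, for each choice of signs $\sigma_z$, some $p\in\mathcal F$ has $\sigma_z(p(z)-p^0(z))\ge\gamma$ on the set. Let $\mathrm{fat}(\gamma)$ be the supremum of the sizes of such sets. Define

$$v=\limsup_{\gamma\to0}\frac{\log(1+\mathrm{fat}(\gamma))}{\log(1/\gamma)},\qquad N^*(n)=\sup\Big\{n^*(\mathcal F):\ \sup_{p\in\mathcal F}n^*(p)\le n\Big\},$$

where the outer supremum is over all testing problems.

**Theorem 6.** *Let $\mathcal F$ be convex, with values in $[c,1-c]$. Then*

$$\limsup_{n\to\infty}\frac{\log N^*(n)}{\log n}=\max\Big(1,\frac v2\Big).$$

*If only CI problems are allowed, the left side equals one if and only if $v\le2$.*

The upper bound, which holds for all problems, comes from Theorem 3. The lower bounds adapt known constructions: the random perturbations of Robins et al. (2009), and moment matching as in Wu and Yang (2016) and Zeng et al. (2024).

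The constant in Theorem 5(a) must depend on both $w$ and $K$.

**Proposition 7.** *There is a universal constant $C$ such that the following hold.*

*(a) If $X$ is binary and the order has an antichain of size $D$, then some CI problem has $n^*(p)\le C$ for all $p\in\mathcal I_{1/4}$, but $n^*(\mathcal I_{1/4})\ge\sqrt D/C$.*

*(b) For every $N$, there is a CI problem with scalar $Z$, $K=40N^3+2$ and $c=1/(6K)$ that has $n^*(p)\le C$ for all $p\in\mathcal I_c$, but $n^*(\mathcal I_c)>N$.*

In particular, no constant factor works for the coordinatewise order on $\mathbb R^2$.

## 4 Extension to estimation

Let $\psi(\mu,r)$ be a bounded functional on a set $\mathcal R$, with values in a separable Hilbert space. Examples are the average treatment effect, and the conditional average treatment effect as an element of a fixed $L^2$ space. Say that *accuracy $t$ is attainable* under $\mathcal F$ if some estimator satisfies $\mathbb P(\|\hat\psi-\psi\|>t)\le1/3$ throughout $\mathcal F\times\mathcal R$.

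**Theorem 8.** *Suppose that accuracy $t>0$ is attainable from $n$ observations under $\{p\}$, for some $p\in\mathcal F$. Then accuracy $100t$ is attainable under $\mathcal F$ from $N$ observations whenever $N\ge Ce^{5\rho}(1+J_N^2)\,n$. For $\mathcal F=\mathcal I_c$, it suffices that $N\ge C(K,w,c)\,n$.*

Thus, when $J<\infty$, every polynomial minimax rate for such a functional carries over from a randomized experiment to an unconfounded observational study.

## 5 Discussion

An entropy bound on the law of $X$ given $Z$ can replace exact knowledge of that law, for all families of alternatives at once. Several questions remain open.

- *Computation.* Can a given oracle test be converted efficiently into one satisfying (8)? Proposition 2 shows that extracting a randomized subsample cannot be the general answer.
- *Real-valued $X$ under isotonicity.* Theorem 5 applies to any finite coarsening of $X$, and compares with an oracle who sees the same coarsening. It does not by itself close the $\sqrt2$ gap in the continuous regression model of Hore et al. (2025). By Proposition 7(b), a result that is uniform in the number of levels must restrict the alternatives or strengthen the assumption on $p$.
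- *Unbounded likelihood ratios.* The distance $d$ accommodates location families with Laplace or logistic errors, but not Gaussian errors.
- *The boundary $v=2$.* There we show that the loss is subpolynomial, but do not determine when it is bounded.

## Appendix A: Proofs of Theorems 3 and 8

We use the following standard result (Le Cam, 1955; Strasser, 1985).

**Minimax theorem.** *Consider a dominated family of laws, a compact metrizable action space, and a bounded loss that is lower semicontinuous in the action. If every finitely supported prior has Bayes risk at most $R$, then some randomized procedure has risk at most $R$ at every parameter.*

We apply Theorem 1 conditionally, as follows. Give $\theta=(\mu,p,r)$ a finitely supported prior. Let $\mathcal W$ consist of a pilot sample, possibly empty, together with the $Z$ values of the remaining observations. Let $G$ be an event determined by $(\theta,\mathcal W)$. Given $\mathcal W$ and $G$, the remaining pairs $(X_i,Y_i)$ form an experiment of the kind considered in Section 2.

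We use the Bayes rule for that conditional experiment, and charge the largest possible loss off $G$. The reference kernel $p^0$ will depend at most on the pilot. Hence, given only $\theta$ and the pilot, the non-blank observations of the reference experiment are i.i.d. from $(\mu,p^0,r)$, and any oracle procedure for $p^0$ can be run on them.

**Proof of Theorem 8.** We treat $\mathcal I_c$ in Appendix C. Take as action space a closed ball containing the range of $\psi$, with the weak topology. The loss $\mathbf 1\{\|a-\psi\|>100t\}$ is lower semicontinuous in $a$, so it suffices to bound the Bayes risk.

Use the given $p$ as reference kernel, with no pilot, and let $\kappa=10^{-6}e^{-5\rho}/(1+J_N^2)$.

Run the oracle estimator on $C_0$ disjoint samples of size $n$. Select an estimate, if there is one, that is within $2t$ of more than half of the estimates. For a universal $C_0$, the result $\hat\psi$ is within $3t$ of $\psi$ with probability at least $1-10^{-3}$. If $C$ is large, the reference experiment supplies $C_0n$ observations with probability at least $1-10^{-3}$.

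Let $f$ be the feature map of the Gaussian kernel, so that

$$\langle f(a),f(a')\rangle=\exp\{-\|a-a'\|^2/(100t)^2\},$$

and put $F=f(\psi)$. In the reference experiment, $f(\hat\psi)$ has mean squared error at most $2\cdot9\cdot10^{-4}+2\cdot2\cdot10^{-3}<0.01$. By Theorem 1(a), the observed experiment has $\mathrm{mmse}\le0.02$.

Let $\theta'$ be drawn from the posterior. Then $\mathbb E\|F(\theta')-F(\theta)\|^2=2\,\mathrm{mmse}\le0.04$. Moreover, $\|\psi(\theta')-\psi(\theta)\|>100t$ forces $\|F(\theta')-F(\theta)\|^2>1$. So the Bayes risk is at most $0.04$. ∎

**Proof of Theorem 3.** If $n^*(p)<\infty$, then $\mathcal R_0$ and $\mathcal R_1$ are disjoint. Apply Theorem 8 with $\psi$ the indicator of $\mathcal R_1$ and $t=1/300$, and round the estimate. ∎

## Appendix B: Proof of Theorem 4

Put $\delta=\alpha\varepsilon/20$. Let $e(\theta)=\alpha$ under the null, and $e(\theta)=1-\beta_n(p)$ under the alternative.

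**Step 1: reduction to a prior.** It suffices to show that every finitely supported prior has Bayes error at most

$$\mathbb Ee(\theta)+6\delta. \tag{9}$$

Indeed, apply the minimax theorem to the error indicator minus $e(\theta)$. This gives a test with size at most $\alpha+6\delta$ and power at least $\beta_n(p)-6\delta$. Multiplying it by $\alpha/(\alpha+6\delta)$ gives (8). The minimax theorem also shows that $\beta_n(p)$ is attained.

**Step 2: a confidence set.** Choose $\rho'>0$ so small that $\int_0^{\rho'}(1+\sqrt{\log\mathcal N(h)})\,dh\le\delta^2/100$. By Assumption 1, we can choose $h\in(0,1)$ such that $\int H^2(p,p';z)\,d\mu_0\le9h$ implies $d(p,p')\le\rho'$.

Use $m=\lfloor\varepsilon n/4\rfloor$ observations as a pilot, and let $\hat H^2$ be the average of $H^2$ over their $Z$ values. Let $\tilde p$ maximize the pilot likelihood over an $h$-net in $\mathcal F$ of size $\mathcal N(h)$. Put

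$$\mathcal C=\{p'\in\mathcal F:\hat H^2(p',\tilde p)\le h\}.$$

The likelihood ratio of $\tilde p$ to the true $p$ is at least $e^{-mh}$. For a net point $p'$ with $\hat H^2(p,p')>h$, apply Markov's inequality to the square root of the likelihood ratio, conditionally on the $Z$ values. The ratio reaches $e^{-mh}$ with probability at most $e^{-mh/2}$. Hence $\mathbb P(p\notin\mathcal C)\le\mathcal N(h)e^{-mh/2}$, which is at most $\delta$ for large $n$.

Any two members of $\mathcal C$ have $\hat H^2\le4h$. Moving both arguments to the net changes $H^2$ by at most $2h$. So, by Hoeffding's inequality on the net, $|\hat H^2-\int H^2d\mu|\le5h$ for all pairs in $\mathcal F$ with probability at least $1-\delta$, once $n$ is large, uniformly in $\mu$. Under the alternative, $\mathcal C$ therefore has diameter at most $\rho'$ with probability at least $1-\delta$.

**Step 3: comparison.** Restrict $\mathcal C$ to the finitely many kernels in the support of the prior. Accept the null if $\mathcal C$ has diameter greater than $\rho'$, or contains no kernel belonging to an alternative in the support. Otherwise, let $p^0$ maximize $\beta_n$ among the alternative kernels in $\mathcal C$, and apply Theorem 1(b) with $G=\{p\in\mathcal C\}$.

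At least $(1+\varepsilon/2)n$ observations remain. So, for large $n$, the reference experiment $\mathcal E^0_{1-\delta}$ contains at least $n$ of them with probability at least $1-\delta$. Run the optimal oracle test for $p^0$ on the first $n$.

On $G$, this test errs with probability at most $e(\theta)$, given $\theta$ and the pilot. Under the alternative, this is because $\beta_n(p^0)\ge\beta_n(p)$.

Four terms of size $\delta$ have to be added: for $G^c$, for the diameter, for the number of observations, and for Theorem 1(b). This proves (9). ∎

## Appendix C: Proof of Theorem 5

**Lemma 9.** *Let $\delta\in(0,1)$. From $2m$ observations of $(X,Z)$, one can construct a set $\mathcal C\subseteq\mathcal I$ and sets $B_1,B_2,\dots$ of $z$ values such that, for every $\mu$ and every true $p\in\mathcal I$:*

1. *$\mathbb P(p\in\mathcal C)\ge1-\delta$;*
2. *any two members of $\mathcal C$ satisfy $|p'(x\mid z)-p''(x\mid z)|\le8\cdot2^{-j}$ for all $x$ and all $z\notin B_j$;*
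3. *$\mathbb E\mu(B_j)\le C(K,w,\delta)\,2^{5j}/m$.*

*Proof.* Fix $j$ and $x\in\{2,\dots,K\}$. Put $\gamma=2^{-j}$, $g(z)=\mathbb P(X\ge x\mid Z=z)$ and $\xi_i=\mathbf 1\{X_i\ge x\}$.

**Step 1: estimating level sets.** Use the first $m$ observations, and work on one chain. For $t\in\{\gamma,2\gamma,\dots,1\}$, let $U_t$ maximize $\sum_{Z_i\in U}(\xi_i-t)$ over upper sets $U$.

Let $A=\{g\le t-\gamma\}$. Since $U_t\setminus A$ is also an upper set, the sum over $U_t\cap A$ is nonnegative. List the sample points of $A$ in decreasing order, and let $S_l$ be the partial sums of $\xi_i-t$ along the list. Let $k(z)$ be the number of these points that are at least $z$. If $z\in U_t\cap A$, then $S_l\ge0$ for some $l\ge k(z)$.

By Hoeffding's lemma, $\exp(4\gamma S_l+2\gamma^2l)$ is a supermartingale given the $Z$ values. So this event has conditional probability at most $e^{-2\gamma^2k(z)}$. A fresh draw of $Z$ is exchangeable with the sample, and therefore

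$$\mathbb E\mu(U_t\cap A)\le\frac1{m+1}\sum_{k\ge0}e^{-2\gamma^2k}\le\frac1{m\gamma^2}.$$

By symmetry, the same bound holds for $\{g\ge t+\gamma\}\setminus U_t$.

Put $\hat g=\gamma\sum_t\mathbf 1_{U_t}$ on each chain. Outside the sets just bounded, $|\hat g-g|\le2\gamma$. Hence

$$\mathbb E\mu\{|\hat g-g|>2\gamma\}\le 2w/(m\gamma^3).$$

**Step 2: the confidence set.** Let $L_j=2wK\gamma^{-4}/\delta$. Let $\mathcal C$ consist of those $p'\in\mathcal I$ such that, for all $j$ and $x$, the corresponding $g'$ satisfies $|g'-\hat g|>2\gamma$ at no more than $L_j$ points of the second sample. Markov's inequality and a union bound give property 1.

Call the intersection of a chain with a level set of $\hat g$ a *cell*. Put $z$ in $B_j$ if, for some $x$, its cell contains at most $L_j$ second-sample points that are $\ge z$, or at most $L_j$ that are $\le z$.

Let $p'\in\mathcal C$. If $g'(z)>\hat g(z)+2\gamma$, then by monotonicity the same holds at all larger points of the cell, so $z\in B_j$. The opposite deviation is symmetric. Thus $|g'-\hat g|\le2\gamma$ off $B_j$. Property 2 follows, since $p'(x\mid z)$ is a difference of two such functions.

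Finally, among $m+1$ points, at most $L_j+1$ in a given cell have at most $L_j$ others above or equal to them in that cell. By exchangeability,

$$\mathbb E\mu(B_j)\le 2Kw(\gamma^{-1}+1)(L_j+1)/(m+1),$$

which gives property 3. ∎

**The entropy on the remaining design.** Suppose that $N'$ observations remain after the pilot, and let $M_j$ of them fall in $B_j$. By property 3 and Markov's inequality, there is a constant $A$, depending only on $K,w,\delta$ and a bound for $N'/m$, such that

$$G=\{p\in\mathcal C\}\cap\{M_j\le A2^{6j}\text{ for all }j\}$$

has probability at least $1-2\delta$.

Partition $\mathcal C$ according to the values of $\lfloor2^jg'\rfloor$, for each $x$, at these $M_j$ points. By monotonicity, there are at most $(M_j+1)^{Kw2^j}$ pieces. Two kernels in the same piece differ by at most $8\cdot2^{-j}$ at all $N'$ points. So on $G$, for any subfamily and any set of design points on which all probabilities are at least $c/2$,

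$$\log\mathcal N(16\cdot2^{-j}/c)\le Kw2^j\log(1+A2^{6j}). \tag{10}$$

The entropy integral resulting from (10) is finite, and does not depend on $N'$.

**Proof of (a), and of Theorem 8 for $\mathcal I_c$.** Use about two thirds of the sample as a pilot, with $\delta=0.01$. Any $p\in\mathcal I_c$ can serve as reference kernel, with $\rho=\log(1/c)$. On $G$, the bound (10) gives $J\le C(K,w,c)$. The argument of Appendix A then bounds the Bayes risk by $0.04+\mathbb P(G^c)\le0.06$. ∎

**Proof of (b).** As in Appendix B, it suffices to prove (9). Take $\delta=\alpha\varepsilon/20$ and $m=\lfloor\varepsilon n/4\rfloor$. Restrict $\mathcal C$ to the support of the prior, and accept if it contains no alternative kernel. Otherwise choose $p^0\in\mathcal C\cap\mathcal I_c$ as in Step 3 of Appendix B. This choice depends only on the pilot.

Choose $j_0$ so large that $8\cdot2^{-j_0}\le c/2$, and that, with $\rho=16\cdot2^{-j_0}/c$, the bound (10) gives $J\le\delta^2/100$. Off $B_{j_0}$, every member of $\mathcal C$ has probabilities at least $c/2$, and is within $\rho$ of $p^0$ on the logarithmic scale.

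For each remaining observation with $Z_i\in B_{j_0}$, overwrite $X_i$ by an independent draw from $p^0(\cdot\mid Z_i)$. Under the null, the new pair has exactly the law $p^0r$. Under the alternative, its law is within $\tau$ of $p^0r$ in total variation. Set $\tau_0=\delta/(A2^{6j_0})$.

On $G$, the modified data are then within $\delta$, in total variation, of an experiment in which $p_{\theta,i}=p^0(\cdot\mid Z_i)$ at all the overwritten indices. Theorem 1(b) applies to that experiment. We bound the error in the reference experiment as in Appendix B, first enlarging $G$ to $\{p\in\mathcal C\}$.

The additional terms are $2\delta$ for $G^c$, and $\delta$ each for the overwriting, the number of observations and Theorem 1(b). This proves (9). ∎

## Appendix D: Proofs of the hardness results

### D.1 Proof of Proposition 2

Let $W_{ij}=X_iZ_{ij}$, and let $S$ be the selected set of indices. Under $p^0$, the columns $W_{\cdot j}$ are independent and uniform on $\{\pm1\}^N$. The likelihood ratio of $p_j$ to $p^0$ is $L_j=\prod_i(1+\gamma W_{ij})$, and $\mathbb E_0L_j^2\le e^{N^{1/3}}$.

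Let $f_j=(W_{ij}-\gamma)(W_{i'j}-\gamma)$ for fixed $i,i'$. Under $p^0$, the variables $L_jf_j$ are i.i.d. with mean $(1-\gamma^2)\mathbf 1\{i=i'\}$. Hence

$$\frac1M\sum_j\mathbb E_j\big[\mathbf 1\{i,i'\in S\}f_j\big]=(1-\gamma^2)\mathbf 1\{i=i'\}\,\mathbb P_0(i\in S)+O\Big(\sqrt{e^{N^{1/3}}/M}\Big).$$

Summing over $i$ and $i'$ shows that some $j$ has

$$\mathbb E_j\Big(\sum_{i\in S}W_{ij}-\gamma n\Big)^2\le n+o(1).$$

For an i.i.d. sample of size $n$ under $p^0$, the corresponding sum has mean zero and variance $n$. Since $\gamma\sqrt n\to\infty$, Chebyshev's inequality completes the proof. ∎

### D.2 Two lower bounds

**Lemma 10.** *Let $\mathcal F$ be convex with values in $[c,1-c]$, and suppose that it $\gamma$-shatters $D$ points, where $\gamma\le c/2$. Fix $k\ge2$. There is $C=C(c,k)$ such that:*

*(i) some CI problem has $\sup_pn^*(p)\le C\gamma^{-2}$ and $n^*(\mathcal F)\ge\sqrt D/(C\gamma)$;*

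*(ii) if $D\gamma^2\ge C$, some testing problem has $\sup_pn^*(p)\le C\gamma^{-2}$ and $n^*(\mathcal F)\ge D^{k/(k+1)}/C$.*

*Proof.* A convex set that meets every closed orthant with apex $y$ contains $y$, by induction on the dimension. So the restriction of $\mathcal F$ to the $D$ points contains the cube $p^0+\gamma[-1,1]^D$. Let the $\sigma_z$ be independent uniform signs.

**Proof of (i).** Let $\mu$ be uniform on the $D$ points, let $Y\in\{\pm1\}$, and write $\tilde x=2x-1$. Consider the conditional laws

$$f_0(x,y\mid z)=\tfrac12\big(p^0(x\mid z)+\gamma\sigma_z\tilde x\big)\big(1+\tfrac12\sigma_zy\big),\qquad f_1=f_0-\tfrac12\gamma\sigma_z\tilde x.$$

The first satisfies the null. The second has $X$-marginal $p^0$ and is at least $c/8$. Let $\mathcal R_1$ consist of the pairs $(\mu,f_1/p^0)$, as $\sigma$ varies.

For any known $p\in\mathcal F$, the statistic $\tilde XY/p(X\mid Z)$ is bounded by $1/c$. It has mean zero under the null, and mean at least $2\gamma$ under $\mathcal R_1$. Thus $n^*(p)\le C\gamma^{-2}$.

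Given the $Z$ values, the two mixtures over $\sigma$ factorize over the $D$ points. A point observed once contributes identical factors, because $f_0-f_1$ is odd in $\sigma_z$. By convexity, a point observed $l\ge2$ times contributes at most $Cl\gamma^2$ to the squared Hellinger distance.

Among $N$ observations, the expected number that share their point with another is at most $N^2/D$. So the squared Hellinger distance between the mixtures is at most $CN^2\gamma^2/D$, which proves (i).

**Proof of (ii).** The matrix $(l^j)_{1\le j,l\le k}$ is invertible. Hence there is a random pair $(\ell,s)\in\{1,\dots,k\}\times\{\pm1\}$ with

$$\mathbb E[s\ell]=c_k>0,\qquad \mathbb E[s\ell^j]=0\quad(2\le j\le k).$$

Draw independent copies $(\ell_z,s_z)$, independently of $\sigma$. Under the hypothesis indexed by $F\in\{\pm1\}$, set

$$p(z)=p^0(z)-\gamma\sigma_z,\qquad m_z=\ell_z/p(z),\qquad \mu(z)\propto m_z,\qquad Y=X\cdot Fs_Z\sigma_Z.$$

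Let $\psi=\int\mathbb E[Y\mid X=1,Z=z]\,d\mu(z)$. We have $1\le m_z\le k/c$ and $\mathbb E[m_zs_z\sigma_z]\ge c_k\gamma$. By Chebyshev's inequality, if $D\gamma^2$ is large, then $F\psi\ge c'\gamma$ with probability at least $0.99$, where $c'=cc_k/(2k)$.

Take the problem of testing $\psi\le-c'\gamma$ against $\psi\ge c'\gamma$, with $|Y|\le1$. The oracle solves it from $C\gamma^{-2}$ observations by averaging $XY/p(Z)$.

For the lower bound, draw a Poisson sample with intensity $\lambda m_z$ at $z$, where $\lambda=20N/D\le1$. It has at least $N$ observations with probability at least $0.99$. At a given point, let $i$ and $j$ count the observations with $X=1$ and $X=0$. They are independent Poisson variables with means $\lambda\ell$ and $\lambda\ell o$, where $o=(1-p)/p$.

Outcomes with $i=0$ have the same probability under both hypotheses. For $i\ge1$, the probabilities of observing the counts $(i,j)$ and a given sign of $Y$ differ by

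$$\pm\,\mathbb E\Big[s\sigma\,e^{-\lambda\ell(1+o)}\frac{(\lambda\ell)^i(\lambda\ell o)^j}{i!\,j!}\Big]=\pm\sum_{l\ge0}\frac{(-1)^l\lambda^{i+j+l}}{i!\,j!\,l!}\,\mathbb E[s\ell^{i+j+l}]\;\mathbb E[\sigma o^j(1+o)^l].$$

The term with $i+j+l=1$ has $j=l=0$, so it vanishes because $\mathbb E\sigma=0$. The terms with $2\le i+j+l\le k$ vanish by the choice of $(\ell,s)$. Summed over $(i,j)$, the absolute values of the other terms are at most

$$\sum_{q>k}\frac{(2k\lambda/c)^q}{q!}\le C\lambda^{k+1}.$$

The two mixtures are therefore within $CD(N/D)^{k+1}$ in total variation. This is at most $0.1$ when $N\le D^{k/(k+1)}/C$, for a suitable $C$. A test from $N$ observations with both errors at most $1/3$ would separate the mixtures with errors at most $1/3+0.02$, which is then impossible. ∎

### D.3 Proof of Theorem 6

For a class of functions with values in $[0,1]$, Alon et al. (1997, Lemma 3.5) bound the logarithm of the supremum-norm covering number at scale $h\le1$, on any $N$ points, by $C(1+\mathrm{fat}(h/4))\log^2(2N/h)$. Trivially, it is also at most $N\log(C/h)$.

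Let $v'>\max(v,2)$. The logarithm is Lipschitz on $[c,1-c]$, so splitting the integral (1) at $h=N^{-1/v'}$ gives

$$J_N\le CN^{1/2-1/v'}\log(2N).$$

By Theorem 3, $N^*(n)\le N$ once $N^{2/v'}\ge Cn\log^2(2N)$. This proves the upper bound.

The exponent is at least one, because $n^*(\mathcal F)\ge n^*(p)$, and CI problems with weak signals have arbitrarily large finite $\sup_pn^*(p)$.

If $v>2$, take $v'\in(2,v)$. Along a sequence $\gamma\to0$, we can apply Lemma 10 with $D=\lfloor\gamma^{-v'}\rfloor$. Part (ii) gives the exponent $\frac{v'}2\cdot\frac k{k+1}$, which approaches $v/2$ as $k\to\infty$ and $v'\to v$. Part (i) gives the exponent $(v'+2)/4>1$ for CI problems. ∎

### D.4 Proof of Proposition 7

(a) The class $\mathcal I_{1/4}$ is convex and $\frac18$-shatters any finite antichain. Indeed, take $p=5/8$ on the upper closure of the points with positive sign, and $p=3/8$ elsewhere. Now apply Lemma 10(i).

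(b) Let $L=20N^3$ and $M=10N^2$. Let $Z$ be uniform on $\{1,\dots,M\}$, let $X\in\{0,\dots,2L+1\}$, and let $Y\in\{\pm1\}^L$. For $y\in\{\pm1\}^L$, put

$$y(x)=(-1)^xy_{\lceil x/2\rceil}\quad(1\le x\le2L),\qquad y(0)=y(2L+1)=0.$$

Let $p^0$ give mass $1/3$ to each extreme value of $X$, and mass $1/(6L)$ to each other value. The single alternative is $r(y\mid x,z)=2^{-L}(1+y(x)/2)$.

For any known $p\in\mathcal I_c$, the statistic $Y(X)/(2L\,p(X\mid Z))$ is bounded by $12$. It has mean $0$ under the null and mean $1/2$ under the alternative. So $n^*(p)\le C$.

For the null, draw $y^{(1)},\dots,y^{(M)}$ independently and uniformly. Set $Y=y^{(Z)}$ and

$$p(x\mid z)=p^0(x)\big(1+\tfrac12y^{(z)}(x)\big)+\frac z{6L}\big(\mathbf 1\{x=2L+1\}-\mathbf 1\{x=0\}\big).$$

The signs cancel in consecutive pairs, so they move the distribution function by at most $1/(12L)$. At each $x\le2L$, the last term lowers the distribution function by $1/(6L)$ whenever $z$ increases by one. Hence $p$ is stochastically nondecreasing, and $p\in\mathcal I_c$.

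Deleting the last term changes the law of $N$ observations by at most $NM/(6L)=1/12$ in total variation. After this deletion, and given distinct $Z$ values, the null mixture coincides with the alternative at $p^0$. Repeated $Z$ values have probability at most $N^2/(2M)=1/20$.

The total variation distance is therefore less than $1/3$, and so $n^*(\mathcal I_c)>N$. ∎
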